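\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cp}{\operatorname{cap}}
\numberwithin{equation}{section}

\title{The growth of the maximal discriminant of a plane continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the largest value $D_N$ that the product of the mutual distances of $N$ points can take on a continuum of logarithmic capacity one, and show that $D_N^{1/N}/N$ converges to a constant $c$ with $4.189<c<4.84$. Regular stars give the value $4$, so they miss the maximum by an exponential factor. The upper estimate follows from an explicit inequality for the capacity, which is read off the Voronoi tree of a flat metric attached to the points. The lower estimate is obtained by constructing such a metric directly. The same construction produces continua whose Chebyshev polynomials have Widom factors larger than $4.189$, and we show that a typical continuum has this property for infinitely many degrees.
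\end{abstract}

\maketitle

\section{Introduction and statements of the results}

The use of products of mutual distances to measure a plane set goes back to Fekete \cite{Fek} and Szeg\H{o} \cite{Sze}. For a set $Z=\{z_1,\ldots,z_N\}$ of $N\geq2$ distinct points and a compact set $K\subset\mathbb{C}$, write
\[
\Delta(Z):=\prod_{j\neq k}|z_j-z_k|,\qquad \Delta_N(K):=\max_{Z\subset K}\Delta(Z).
\]
The $N$th diameter $\Delta_N(K)^{1/(N(N-1))}$ decreases to the logarithmic capacity $\cp K$. The classical \emph{$N$th diameter problem} asks for the number
\[
D_N:=\sup\{\Delta_N(K): K\text{ is a continuum},\ \cp K=1\}.
\]
For $N=2$ the answer is contained in Koebe's one-quarter theorem, and for $N=3$ it is due to Goluzin (see \cite{Gol}). In both cases the maximum is attained by the regular star
\[
S_N:=\{z:z^N\in[0,4]\},
\]
whose endpoints have discriminant $4^{N-1}N^N$. Reich and Schiffer \cite{RS} studied the problem for general $N$ by variational methods. Kuz'mina \cite{Kuz} solved it for $N=4$, where the extremal continuum is no longer a star (see also \cite{Bak} for a related problem). No further value of $D_N$ seems to be known.

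For large $N$, the best published upper bound of which we are aware is that of Pommerenke \cite{Pom},
\[
D_N\leq\left(\frac4e\log N+4\right)^NN^N .
\]
Together with the example of the stars, it places $D_N^{1/N}/N$ between $4^{1-1/N}$ and a multiple of $\log N$. This leaves open the order of growth of $D_N$, and in particular whether the stars are extremal up to a subexponential factor. In the present paper we answer both questions by proving that
\begin{equation}\label{main}
c:=\lim_{N\to\infty}\frac{D_N^{1/N}}{N}\quad\text{exists, and}\quad 4.189<c<4.84 .
\end{equation}
We do not determine the exact value of $c$.

Both estimates are obtained in the flat metric $|dz|/\prod_j|z-z_j|$. Voronoi decompositions of flat surfaces are a standard tool, see Masur and Smillie \cite{MS} and \cite[Sec.~2.6]{HKK}. The idea of estimating a capacity by adding up reduced moduli of triangles is that of Solynin and Zalgaller \cite{SZ}, and is close to Dubinin's separating transformation \cite{Dub}. Here we apply it to the triangles of the Voronoi decomposition, where the resulting sum can be made to telescope along a tree. The results are stated in Subsections \ref{sub2} and \ref{sub3} and proven in Section \ref{sec2}.

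\subsection{Preliminaries}
We first fix the notation and describe the geometric objects that enter the statements. A continuum is a compact connected subset of $\mathbb{C}$ with more than one point. Given $Z$, we always write
\[
n:=N-1,\qquad \omega(z):=\prod_{j=1}^N(z-z_j),\qquad\text{so that}\quad \Delta(Z)=\prod_{j=1}^N|\omega'(z_j)| .
\]

\paragraph{Capacity} Let $g_K(z)=\log|z|-\log\cp K+o(1)$ be the Green function of the unbounded component of $\mathbb{C}\setminus K$ with pole at $\infty$, extended by zero to the rest of the plane. For a continuum $K$ it is continuous, and the Dirichlet integral of $\min(g_K,\tau)$ equals $2\pi\tau$. If $F$ is a monic polynomial of degree $d$, then
\begin{equation}\label{capfacts}
\max_K|F|\geq(\cp K)^d,\qquad \cp F^{-1}(K)=(\cp K)^{1/d}.
\end{equation}
Capacity is monotone and continuous along decreasing sequences of compact sets, hence upper semicontinuous in the Hausdorff metric. For these facts we refer to \cite[Chap.~5]{Ran}.

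\paragraph{The flat metric} On $X:=\overline{\mathbb{C}}\setminus Z$ we use the complete metric $|dz|/|\omega(z)|$, for which the branches of $u:=\int dz/\omega$ are Euclidean coordinates. Put $c_j:=1/\omega'(z_j)$, so that $\sum_jc_j=0$. Since $\exp(u/c_j)$ is a conformal coordinate at $z_j$, a punctured neighborhood of $z_j$ is a half-infinite cylinder of circumference $2\pi|c_j|$. The point $\infty$ is a cone point of angle $2\pi n$, and it is the only one. The distance $\rho$ to $\infty$ satisfies $\rho(z)\sim|z|^{-n}/n$ as $z\to\infty$. Thus, for any continuum $K$,
\begin{equation}\label{GR}
G:=ng_K=\log\frac R\rho+o(1)\quad\text{as }\rho\to0,\qquad\text{where}\quad R:=\frac1{n(\cp K)^n}.
\end{equation}

Let $N\geq3$. We call $Z$ \emph{generic} if $c_j^{-1}\sum_{i\in I}c_i\notin\mathbb{R}$ whenever $I\neq\emptyset$, $j\notin I$ and $I\cup\{j\}\neq\{1,\ldots,N\}$. Each of these quotients is a rational function of $z_1,\ldots,z_N$. It is not constant, since it becomes infinite as $z_l\to z_i$ with $i\in I$ and $l\notin I\cup\{j\}$. Hence generic sets are dense.

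\paragraph{The Voronoi tree} Let $Z$ be generic, and let $\mathcal{T}$ consist of $Z$ and of the points of $X$ that are joined to $\infty$ by more than one shortest path.

For $y\in X\setminus\{\infty\}$, the open Euclidean disk of radius $\rho(y)$ is mapped into $X$ by a local isometry that takes its center to $y$. Finitely many points $v_1,\ldots,v_k$ of its boundary correspond to $\infty$, and the radii ending at them are the shortest paths from $y$. Near $y$, the function $\rho$ is the least of the Euclidean distances to the $v_i$. Therefore, near $y$ the set $\mathcal{T}$ is empty if $k=1$, and otherwise consists of the $k$ segments that bisect the angles between consecutive radii.

Next, enlarge the cylinder about $z_j$ until its boundary reaches $\infty$. This boundary consists of straight loops through $\infty$ with total length $2\pi|c_j|$. If one of them separates $z_j$ from exactly the points $z_i$, $i\in I$, then the integral of $du$ along it equals $\pm2\pi i\sum_{i\in I}c_i$, and is also a nonzero real multiple of $ic_j$. By genericity, $I$ contains all indices other than $j$. The loop then has length $2\pi|c_j|$, so it is the only one. A point at depth $t$ in the cylinder has $\rho\leq t+o(1)$ as $t\to\infty$. A shortest path from it can thus meet the loop only close to $\infty$, where both the path and the loop are radial, so for large $t$ the path stays in the cylinder. It follows that near $z_j$ the set $\mathcal{T}$ is the single generator of the cylinder opposite to $\infty$.

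Finally, the complement of $\mathcal{T}$ in the sphere is star-shaped with respect to $\infty$, so it is a topological disk. We conclude the following.
\begin{enumerate}
\item[(a)] $\mathcal{T}$ is a finite tree with straight edges. Its leaves are the points of $Z$, and its other vertices have degree at least $3$.
\item[(b)] Each edge $e$ is the common base of two Euclidean triangles, mirror images of each other, which are swept out by the shortest paths from $\infty$ to $e$. These triangles tile $X$. We denote their height by $h_e$, their base angles by $\pi\beta_e$ and $\pi\gamma_e$, and their angle at $\infty$ by $\pi\theta_e$. Thus $\theta_e=1-\beta_e-\gamma_e$ and $\sum_e\theta_e=n$.
\item[(c)] If the edges that meet at a vertex $y\notin Z$ have base angles $\pi\beta_i$ there and heights $h_i$, then $\beta_i>0$, $\sum_i\beta_i=1$ and $h_i=\rho(y)\sin\pi\beta_i$.
\item[(d)] The triangles on the edge ending at $z_j$ are unbounded. Their base angle at $z_j$ is $0$, and their height is $\pi/|\omega'(z_j)|$.
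\end{enumerate}

\subsection{The estimates}\label{sub2}
For $\beta,\gamma\in[0,1)$ with $\theta:=1-\beta-\gamma\geq0$, define
\[
\Phi(\beta,\gamma):=\theta\log\frac{4^\theta\,\Gamma(1-\beta)\Gamma(1-\gamma)}{\pi\,\Gamma(1+\theta)} .
\]

\begin{theorem}\label{thm1}
Let $Z$ be generic and let $K\supset Z$ be a continuum. With $R$ as in \eqref{GR},
\begin{equation}\label{tree}
n\log R\leq\sum_e\bigl[\theta_e\log h_e+\Phi(\beta_e,\gamma_e)\bigr].
\end{equation}
The same inequality holds for any subdivision of the edges of $\mathcal{T}$.
\end{theorem}

For the star $S_N$ and its endpoints, the tree is the star itself, with $\beta_e=1/N$ and $\gamma_e=0$, and the two sides of \eqref{tree} are equal. From Theorem \ref{thm1} we derive the upper estimate, in a slightly stronger form than is needed for \eqref{main}.

\begin{theorem}\label{thm2}
Let $z_1,\ldots,z_N$ be distinct points of a continuum $K$. Then, for every $1\leq k\leq N$,
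\begin{equation}\label{upper}
\prod_{j\neq k}|\omega'(z_j)|\leq\bigl(C\,n(\cp K)^n\bigr)^n,\qquad C:=\pi e^{0.432}<4.84 .
\end{equation}
In particular, $D_N\leq(Cn)^N$.
\end{theorem}

In the opposite direction, for $p,q>0$ with $p+q=1$ and for $T>1$, put
\begin{equation}\label{Lambda}
\Lambda:=-p\log p-q\log q+p^2\log\frac{4T^2}{(1+T)^2}-q^2\log T .
\end{equation}

\begin{theorem}\label{thm3}
For every $N\geq3$ there are a continuum $K_N$ and points $z_1,\ldots,z_N\in K_N$ such that
\begin{equation}\label{derivs}
|\omega'(z_j)|=1\quad(j\leq N-2),\qquad|\omega'(z_{N-1})|=|\omega'(z_N)|=2\sin\pi p,
\end{equation}
and
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac1{n(\cp K_N)^n}\geq e^\Lambda .
\end{equation}
For $p=24/25$ and $T=1000$ we have $e^\Lambda>4.189$.
\end{theorem}

\begin{corollary}\label{cor1}
The limit $c$ in \eqref{main} exists and satisfies $4.189<c<4.84$. It is the smallest constant such that
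\[
\Delta_N(K)\leq(cN)^N(\cp K)^{N(N-1)}
\]
for every continuum $K$ and every $N\geq2$.
\end{corollary}

\begin{remark}
The continuum $K_N$ is a comb: an arc with $N-2$ teeth on one side, the other side receiving about the fraction $q$ of the harmonic measure. With $T=q^{-2}$ we have $\Lambda=\log4+q\log(1/q)+O(q)$ as $q\to0$, which explains why the value $4$ is exceeded. A similar gain from the two sides of an arc is known in the asymptotics of Chebyshev polynomials on smooth arcs, see \cite{Alp}, \cite{BERW}.
\end{remark}

\subsection{Widom factors and typical continua}\label{sub3}
Let $t_n(K)$ be the least uniform norm on $K$ of a monic polynomial of degree $n$, and let
\[
W_n(K):=t_n(K)/(\cp K)^n
\]
be the $n$th Widom factor. How large these numbers can be on a continuum is a well-known question; see the survey \cite{Rub}. The stars give $W_{N-1}(S_N)=4^{1-1/N}<4$, and we know of no larger values in the literature. For a fixed star the Widom factors tend to $2$ \cite{CER}, and for a smooth arc their upper limit is at most $2$ \cite{Alp}.

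We say that a \emph{typical} continuum has a property if the continua having it include a dense $G_\delta$ subset of the space of all continua, which is a Baire space in the Hausdorff metric.

\begin{theorem}\label{thm4}
(a) For the continua of Theorem \ref{thm3}, $\liminf_{n\to\infty}W_n(K_{n+1})\geq e^\Lambda$.

(b) A typical continuum $K$ satisfies
\[
\limsup_{N\to\infty}\frac{\Delta_N(K)^{1/N}}{N(\cp K)^{N-1}}=c,\qquad\limsup_{n\to\infty}W_n(K)>4.189 .
\]
\end{theorem}

Both parts rest on the following consequence of Lagrange's interpolation formula. Every monic polynomial $P$ of degree $n$ satisfies $\sum_jP(z_j)/\omega'(z_j)=1$, so that
\begin{equation}\label{lagrange}
t_n(K)\geq\Bigl(\sum_{j=1}^N|\omega'(z_j)|^{-1}\Bigr)^{-1},\qquad Z\subset K .
\end{equation}

\begin{remark}
Widom factors larger than $4$ already occur for sets given by a formula. The polynomial
\[
F(x):=x^3\bigl(x^2+\tfrac52x+10\bigr)=54+(x^2+2x+6)^2\bigl(x-\tfrac32\bigr)
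\]
has only the critical values $0$ and $54$. Hence $E_m:=\{z:F(z^m+\frac32)\in[0,54]\}$ is a continuum, of capacity $(27/2)^{1/(5m)}$. The two nonzero roots of $F$ are at distance $4$ from $\frac32$ and at distance $\sqrt{135}/2$ from each other. Applying \eqref{lagrange} to the $2m$ points of $E_m$ that lie over them, we get
\[
W_{2m-1}(E_m)\geq\frac{\sqrt{135}}{(27/2)^{2/5}}\left(\frac{(27/2)^{1/5}}4\right)^{1/m}.
\]
The right-hand side exceeds $4$ for $m\geq35$ and tends to $4.102\ldots$. These sets are $m$-fold analogues of the continua that appear in Kuz'mina's solution \cite{Kuz} for $N=4$.
\end{remark}

\section{Proofs}\label{sec2}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix an edge $e$ of $\mathcal{T}$, or of a subdivision, and drop the index $e$ for the moment. At most one base angle is zero, so we may assume that $\beta>0$. For a suitable $A>0$, the map
\[
\xi\mapsto A\int_0^\xi t^{\theta-1}(1-t)^{\beta-1}dt
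\]
takes the upper half-plane onto a copy of either triangle on $e$, with $0$ going to the apex and $[1,\infty)$ to the base. Since $\theta+\beta=1-\gamma$, the height is
\[
h=A\,\frac{\Gamma(\theta)\Gamma(\beta)}{\Gamma(1-\gamma)}\sin\pi\beta=\frac{\pi A\,\Gamma(\theta)}{\Gamma(1-\beta)\Gamma(1-\gamma)} .
\]
The function
\[
w:=\theta\log\frac{1+\sqrt{1-\xi}}{1-\sqrt{1-\xi}}
\]
maps the same half-plane onto a horizontal half-strip of width $\pi\theta$, and the base goes to the side on which $\Re w=0$. As $\xi\to0$ we have $\Re w=\theta\log(4/|\xi|)+o(1)$ and $\rho\sim A|\xi|^\theta/\theta$.

By reflection, the union of the two triangles on $e$ is conformally equivalent to a full horizontal strip of width $\pi\theta_e$. The edge $e$ corresponds to $\Re w=0$, and at both ends of the strip
\begin{equation}\label{re}
|\Re w|=\log\frac{r_e}\rho+o(1),\qquad r_e:=\frac{4^\theta A}\theta,\qquad \theta_e\log r_e=\theta_e\log h_e+\Phi(\beta_e,\gamma_e).
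\end{equation}

A horizontal line of this strip, completed by the point $\infty$, is a Jordan curve on the sphere that crosses $\mathcal{T}$ exactly once. It therefore separates two leaves of $\mathcal{T}$. These leaves belong to the connected set $K$, so the line meets $K$, and $G$ vanishes somewhere on it.

Let $\tau$ be large, and put $G_\tau:=\min(G,\tau)$ and $\tau_e:=\tau+\log(r_e/R)$. By \eqref{GR} and \eqref{re}, we have $G_\tau=\tau+o(1)$ on the two segments $\Re w=\pm\tau_e$, uniformly as $\tau\to\infty$, and $G>0$ beyond them. On each horizontal segment joining these two, the variation of $G_\tau$ is thus at least $2\tau+o(1)$. By the Cauchy--Schwarz inequality, the Dirichlet integral of $G_\tau$ over the strip is at least
\[
\pi\theta_e\,\frac{(2\tau+o(1))^2}{2\tau_e}=2\pi\theta_e\Bigl(\tau-\log\frac{r_e}R\Bigr)+o(1).
\]
The Dirichlet integral of $G_\tau$ over the whole plane is $2\pi n\tau$. Summing over the edges and using $\sum_e\theta_e=n$, we obtain $\sum_e\theta_e\log(r_e/R)\geq0$. In view of \eqref{re}, this is \eqref{tree}.
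\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We begin with two propositions. The first one distributes the term $\Phi(\beta_e,\gamma_e)$ between the two ends of $e$, and the second one bounds what is collected at a vertex. Define
\[
f(\beta):=\begin{cases}\Phi(\beta,\tfrac12),&0\leq\beta\leq\tfrac12,\\[2pt]
\Phi(\beta,0)-\Phi(\tfrac12,0),&\tfrac12\leq\beta<1 .\end{cases}
\]
By the duplication formula for $\Gamma$,
\begin{equation}\label{f1}
f(\tfrac12-x)=x\log\frac{\Gamma(1+2x)}{\Gamma(1+x)^2},\qquad0\leq x\leq\tfrac12,
\end{equation}
so that $f(0)=\frac12\log(4/\pi)$. Directly from the definition of $\Phi$,
\begin{equation}\label{f2}
f(0)+f(1-\sigma)=\sigma\log\frac{4^\sigma}{\pi\sigma},\qquad0<\sigma\leq\tfrac12 .
\end{equation}
Let $\psi:=\Gamma'/\Gamma$. The logarithm in \eqref{f1} vanishes at $x=0$ together with its derivative, and its second derivative is $\psi'(\frac12+x)-\psi'(1+x)>0$. Hence $f$ is nonnegative, decreasing and convex on $[0,\frac12]$.

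\begin{proposition}\label{prop1}
If $\frac12\leq\beta<1$ and $0\leq\gamma\leq1-\beta$, then $\Phi(\beta,\gamma)\leq f(\beta)+f(\gamma)$.
\end{proposition}

The difference $\Phi(\beta,\gamma)-f(\beta)-f(\gamma)$ is the integral of the mixed derivative $\Phi_{\beta\gamma}$ over the rectangle $[\frac12,\beta]\times[0,\gamma]$. It suffices, then, to show that $\Phi_{\beta\gamma}\leq0$ when $\beta\geq\frac12$ and $\theta\geq0$. Differentiation gives
\[
\Phi_{\beta\gamma}=2\log4+\psi(1-\beta)+\psi(1-\gamma)-2\psi(1+\theta)-\theta\psi'(1+\theta).
\]
The numbers $1-\beta\leq\frac12$ and $1-\gamma$ add up to $1+\theta$. Since $\psi$ is concave,
\[
\psi(1-\beta)+\psi(1-\gamma)\leq\psi(\tfrac12)+\psi(\tfrac12+\theta).
\]
We now use the identities
\[
\psi(\tfrac12+x)=2\psi(1+2x)-\psi(1+x)-\log4,\qquad\psi(1+x)-\psi(1)=\sum_{j=1}^\infty\frac x{j(j+x)},
\]
and find that
\[
\Phi_{\beta\gamma}\leq\theta\sum_{j=1}^\infty\left[\frac4{j(j+2\theta)}-\frac3{j(j+\theta)}-\frac1{(j+\theta)^2}\right]
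=-\theta^2\sum_{j=1}^\infty\frac{3j+2\theta}{j(j+2\theta)(j+\theta)^2}\leq0 .
\]
This proves Proposition \ref{prop1}.

\begin{proposition}\label{prop2}
Let $\beta_1,\beta_2,\beta_3>0$ have sum $1$, and let $h_i=\lambda\sin\pi\beta_i$ for some $\lambda>0$. Then
\begin{equation}\label{vertex}
\sum_{i=1}^3\Bigl[(\tfrac12-\beta_i)\log h_i+f(\beta_i)\Bigr]\leq\frac12\log\frac{h_1h_2}{h_3}+0.432-f(0).
\end{equation}
\end{proposition}

Both sides depend on $\lambda$ through the same term $\frac12\log\lambda$, so we take $\lambda=1$. The left-hand side is symmetric. The right-hand side is smallest when $h_3$ is the largest height, which happens when $\beta_3$ is the largest angle. We may therefore assume that $\beta_1,\beta_2\leq\frac12$ and $\sigma:=\beta_1+\beta_2\leq\frac23$. Then \eqref{vertex} reads
\[
a(\beta_1)+a(\beta_2)+b(\sigma)\leq0.432,
\]
where
\[
a(\beta):=f(\beta)-\beta\log\sin\pi\beta,\qquad b(\sigma):=f(0)+f(1-\sigma)+\sigma\log\sin\pi\sigma .
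\]
This will follow from the two inequalities
\begin{equation}\label{ab}
b(\sigma)\leq0.28\,\sigma\quad(0<\sigma\leq\tfrac23),\qquad a(\beta)+0.28\,\beta\leq0.216\quad(0<\beta\leq\tfrac12).
\end{equation}
To check them we need three values of $f$. From \eqref{f1}, with $\Gamma(1.8)=0.93138\ldots$, $\Gamma(1.4)=0.88726\ldots$ and $\Gamma(1.25)=0.90640\ldots$, we get
\[
f(0)<0.1208,\qquad f(\tfrac1{10})<0.0673,\qquad f(\tfrac14)<0.019 .
\]

If $\frac12\leq\sigma\leq\frac23$, then $b(\sigma)\leq f(0)+f(\frac14)<0.14\leq0.28\,\sigma$. If $\sigma\leq\frac12$, then by \eqref{f2},
\[
\frac{b(\sigma)}\sigma=\sigma\log4+\log\frac{\sin\pi\sigma}{\pi\sigma}.
\]
This function is concave. At $\sigma=\frac38$ its value is less than $0.2768$ and its derivative lies between $0$ and $0.021$. On $(0,\frac12]$ it is therefore less than $0.2768+0.021/8<0.28$, and the first inequality in \eqref{ab} follows.

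The second derivative of $-\beta\log\sin\pi\beta$ is $\pi(\pi\beta-\sin2\pi\beta)/\sin^2\pi\beta$, which is negative on $(0,\frac14]$. On this interval the function lies below its tangent lines at $\frac1{12}$ and $\frac18$, so that
\[
-\beta\log\sin\pi\beta\leq0.0815+0.375\,\beta,\qquad-\beta\log\sin\pi\beta\leq0.1186+0.013\,\beta .
\]
We use the first bound on $[0,\frac1{10}]$ and the second on $[\frac1{10},\frac14]$. Since $f$ is convex, only the endpoints have to be examined:
\begin{align*}
f(0)+0.0815&<0.2023,& f(\tfrac1{10})+0.0815+0.655/10&<0.2143,\\
f(\tfrac1{10})+0.1186+0.293/10&<0.2152,& f(\tfrac14)+0.1186+0.293/4&<0.2109 .
\end{align*}
On $[\frac14,\frac12]$ we have $-\log\sin\pi\beta\leq(1-2\beta)\log2$ by convexity, and so
\[
a(\beta)+0.28\,\beta\leq0.019+\beta\,(0.28+\log2-2\beta\log2)\leq0.019+\frac{(0.28+\log2)^2}{8\log2}<0.2 .
\]
This proves \eqref{ab}, and with it Proposition \ref{prop2}.

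We can now prove the theorem. For $N=2$, inequality \eqref{upper} follows from Koebe's bound $\operatorname{diam}K\leq4\cp K$. For $N\geq3$ we may assume that $Z$ is generic. Indeed, the closed $\varepsilon$-neighborhood of $K$ contains generic sets close to $Z$, and its capacity tends to $\cp K$ as $\varepsilon\to0$.

If both base angles of an edge are acute, we subdivide it at the foot of the altitude. The two pieces have the same height $h_e$, and their $\Phi$-terms are $f(\beta_e)$ and $f(\gamma_e)$. To every other edge we apply Proposition \ref{prop1}. Since $\theta_e=(\frac12-\beta_e)+(\frac12-\gamma_e)$, Theorem \ref{thm1} gives
\begin{equation}\label{ends}
n\log R\leq\sum_e\Bigl[(\tfrac12-\beta_e)\log h_e+f(\beta_e)+(\tfrac12-\gamma_e)\log h_e+f(\gamma_e)\Bigr],
\end{equation}
the sum being taken over the original edges of $\mathcal{T}$.

We may also assume that all vertices outside $Z$ have degree $3$. If a vertex $y$ has larger degree, take two of its edges, with base angles $\pi\beta_1$ and $\pi\beta_2$, and attach them to a new vertex. Join this vertex to $y$ by a formal edge of height $\rho(y)\sin\pi(\beta_1+\beta_2)$, with base angle $\pi(1-\beta_1-\beta_2)$ at the new vertex and $\pi(\beta_1+\beta_2)$ at $y$. The relations in (c) are preserved. The right-hand side of \eqref{ends} increases by $f(\beta_1+\beta_2)+f(1-\beta_1-\beta_2)$, which is nonnegative by Proposition \ref{prop1}, because $\Phi=0$ when $\theta=0$. After finitely many such steps the tree has $N-2$ interior vertices, all of degree $3$.

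Take $z_k$ as the root, and group the terms of \eqref{ends} by vertices. By (d), the leaf $z_j$ contributes $\frac12\log H_j+f(0)$, where $H_j:=\pi/|\omega'(z_j)|$. At each interior vertex we apply \eqref{vertex}, with $h_3$ the height of the edge that leads to the root. The logarithms on the right-hand side of \eqref{vertex} telescope to
\[
\frac12\sum_{j\neq k}\log H_j-\frac12\log H_k .
\]
Since $2f(0)<0.432$, we arrive at
\[
n\log R\leq\sum_{j\neq k}\log H_j+0.432\,(N-2)+2f(0)\leq\sum_{j\neq k}\log H_j+0.432\,n,
\]
which is \eqref{upper}. Multiplying these inequalities for $k=1,\ldots,N$ and taking the $n$th root, we get $\Delta(Z)\leq(Cn(\cp K)^n)^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We first build the flat surface and then recover the points from it. Let $m:=N-2$, and let $\Sigma$ be the strip $-\pi\leq\Re\zeta\leq(2m-1)\pi$ with the points $0,2\pi,\ldots,2(m-1)\pi$ removed. We give $\Sigma$ the $2\pi$-periodic flat metric
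\[
\frac{|e^{ip\zeta}|}{|1-e^{i\zeta}|}\,|d\zeta|=\frac{|x|^{p-1}}{|1-x|}\,|dx|,\qquad x:=e^{i\zeta}.
\]
Each of the $m$ punctures is a cylindrical end of circumference $2\pi$. The two ends $x\to0$ and $x\to\infty$ are at a finite distance, and they are corners of angles $2\pi pm$ and $2\pi qm$. Close to them, the distance to the corner is
\begin{equation}\label{corner}
\rho=\frac{|x|^p}p\,|1+O(x)|,\qquad\rho=\frac{|x|^{-q}}q\,|1+O(1/x)|,
\end{equation}
respectively, where the $O$-terms are analytic. The two sides of $\Sigma$ are geodesics, because the metric is symmetric about them, and their length is
\[
\ell:=\int_0^\infty\frac{t^{p-1}}{1+t}\,dt=\frac\pi{\sin\pi p}.
\]

Identify the two corners, so that each side becomes a loop, and attach a half-infinite cylinder of circumference $\ell$ along each loop. The result is a flat surface of genus zero with $N$ cylindrical ends. It has one cone point, of angle $2\pi pm+2\pi qm+2\pi=2\pi n$.

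By uniformization, this surface is conformally equivalent to $\overline{\mathbb{C}}\setminus\{z_1,\ldots,z_N\}$, with the cone point at $\infty$. Its metric has the form $e^{U}|dz|$, where $U$ is harmonic, $U=-\log|z-z_j|+O(1)$ near $z_j$, and $U=-N\log|z|+O(1)$ near $\infty$. Hence $U+\log|\omega|$ is constant, and after a dilation of the $z$-plane the metric is $|dz|/|\omega|$. Comparing circumferences, we obtain \eqref{derivs}.

The continuum $K_N$ consists of the horizontal segment $|x|=T$ of $\Sigma$, the $m$ vertical segments $x\in[1,T]$ that join it to the punctures, and the two generators of the attached cylinders that start at its endpoints, together with $z_1,\ldots,z_N$.

Let $G$ and $R$ be defined by \eqref{GR} for $K=K_N$. We estimate $R$ by Dirichlet's principle. Suppose that $v$ is continuous on $\mathbb{C}$, has locally finite Dirichlet integral, vanishes on $K_N$, and equals $\log(1/\rho)$ near $\infty$. By Green's formula, as $\varepsilon\to0$,
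\[
\iint_{\rho>\varepsilon}\nabla v\cdot\nabla G=2\pi n\log\frac1\varepsilon,\qquad\iint_{\rho>\varepsilon}|\nabla G|^2=2\pi n\log\frac R\varepsilon+o(1).
\]
Since the Dirichlet integral of $v-G$ is nonnegative, it follows that
\begin{equation}\label{dirichlet}
2\pi n\log R\geq\lim_{\varepsilon\to0}\left[2\pi n\log\frac1\varepsilon-\iint_{\rho>\varepsilon}|\nabla v|^2\right].
\end{equation}

Let $g_+(x)$ be the Green function of the slit disk $\{|x|<T\}\setminus[1,T)$ with pole at $0$. The conformal radius of this domain at $0$ is $r_+:=4T^2/(1+T)^2$. On $\Sigma$ we define
\[
v_0:=p\,g_+(x)\quad(|x|\leq T),\qquad v_0:=q\log(|x|/T)\quad(|x|\geq T).
\]
This function is periodic and vanishes on $K_N\cap\Sigma$. Put $R_+:=r_+^p/p$ and $R_-:=T^{-q}/q$, so that
\[
p\log R_++q\log R_-=\Lambda .
\]
By \eqref{corner}, near the two corners $v_0-\log(R_\pm/\rho)$ is the real part of an analytic function of $x^{\pm1}$ that vanishes at the corner.

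Fix a small $\eta>0$, independent of $m$, such that $\{\rho\leq\eta\}$ is a disk in the cone at $\infty$ that does not meet $K_N$. We write $o_\eta(1)$ for quantities that are independent of $m$ and tend to $0$ with $\eta$, and $O_\eta(1)$ for quantities that stay bounded as $m\to\infty$.

On $\Sigma\cap\{\rho\geq\eta\}$ we set $v:=v_0$. We extend $v$ to the parts of the two attached cylinders where $\rho\geq\eta$ as a Lipschitz function that does not depend on $m$, and that vanishes on $K_N$ and far out in the cylinders. One period of $\Sigma$ contributes $2\pi p\log(R_+/\eta)+2\pi q\log(R_-/\eta)+o_\eta(1)$ to the Dirichlet integral. Hence
\begin{equation}\label{outer}
\iint_{\rho>\eta}|\nabla v|^2=2\pi m\Bigl(\Lambda+\log\frac1\eta+o_\eta(1)\Bigr)+O_\eta(1).
\end{equation}

Let $\vartheta$ be the polar angle at the cone point, and write $v=\log(1/\eta)+\chi(\vartheta)$ on the circle $\rho=\eta$. On the two arcs that lie in $\Sigma$, of angles $2\pi pm$ and $2\pi qm$, we have $\chi=\log R_\pm+o_\eta(1)$ and $\chi'=o_\eta(1)$ uniformly. The two remaining arcs have angle $\pi$, and on them $\chi$ does not depend on $m$. Thus, with $B$ depending only on $p$ and $T$,
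\begin{equation}\label{chi}
\begin{gathered}
\int\chi\,d\vartheta=2\pi m\bigl(\Lambda+o_\eta(1)\bigr)+O_\eta(1),\\
\int\chi^2d\vartheta\leq2\pi mB+O_\eta(1),\qquad\int(\chi')^2d\vartheta=m\,o_\eta(1)+O_\eta(1).
\end{gathered}
\end{equation}
Given $L>0$, we complete the definition of $v$ by
\[
v:=\log\frac1\rho+\chi(\vartheta)\max\Bigl\{0,\,1-\frac1L\log\frac\eta\rho\Bigr\},\qquad\rho<\eta .
\]
For $\varepsilon<\eta e^{-L}$, a computation in the conformal coordinates $(\log\rho,\vartheta)$ gives
\begin{equation}\label{inner}
\iint_{\varepsilon<\rho<\eta}|\nabla v|^2=2\pi n\log\frac\eta\varepsilon-2\int\chi\,d\vartheta+\frac1L\int\chi^2d\vartheta+\frac L3\int(\chi')^2d\vartheta .
\end{equation}

We insert \eqref{outer}, \eqref{chi} and \eqref{inner} in \eqref{dirichlet}, divide by $2\pi n=2\pi(m+1)$, and let $m\to\infty$. The result is
\[
\liminf_{m\to\infty}\log R\geq\Lambda-\frac BL-(1+L)\,o_\eta(1).
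\]
Letting first $\eta\to0$ and then $L\to\infty$, we get \eqref{lower}. Finally, for $p=24/25$ and $T=1000$, formula \eqref{Lambda} gives
\[
\Lambda>0.16794+1.27576-0.01106=1.43264>\log4.189=1.43246\ldots\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $Z\subset K$, consider the similarity invariant
\[
J(K,Z):=\frac{\Delta(Z)}{N^N(\cp K)^{N(N-1)}} .
\]
Let $F$ be a polynomial of degree $d$ whose critical values $v_1,\ldots,v_{d-1}$, counted with multiplicity, lie in $K\setminus Z$. Every component of the complement of $F^{-1}(K)$ in the sphere is then simply connected, so $F^{-1}(K)$ is a continuum. We claim that
\begin{equation}\label{pull}
J\bigl(F^{-1}(K),F^{-1}(Z)\bigr)=J(K,Z)^d\prod_{i=1}^{d-1}\frac{|\omega(v_i)|}{(\cp K)^N}.
\end{equation}
By a linear change of variable we may take $F$ to be monic. The points of $F^{-1}(Z)$ are the zeros of $\omega\circ F$, and \eqref{pull} follows from the chain rule, \eqref{capfacts} and the identity $\prod_{F(\zeta)=z}|F'(\zeta)|=d^d\prod_i|z-v_i|$.

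Let $\cp K=1$. By \eqref{capfacts}, there is a point $v\in K$ with $|\omega(v)|\geq1$. Adding it to $Z$ shows that $D_N$ is nondecreasing. Taking $F(z)=z^d+v$ in \eqref{pull} gives $D_{dN}\geq(dN)^{dN}J(K,Z)^d$. Applying these two facts with $d=\lfloor M/N\rfloor$, we obtain
\[
\liminf_{M\to\infty}\frac{D_M^{1/M}}M\geq J(K,Z)^{1/N}.
\]
As $K$, $Z$ and $N$ are arbitrary, the limit $c$ exists and equals $\sup_ND_N^{1/N}/N$. Theorem \ref{thm2} gives $c\leq C<4.84$. For the points of Theorem \ref{thm3} we have $\Delta(Z)=4\sin^2\pi p$, so that
\[
J(K_N,Z)^{1/N}=\frac{(2\sin\pi p)^{2/N}}{N(\cp K_N)^n},
\]
and \eqref{lower} yields $c\geq e^\Lambda>4.189$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By \eqref{lagrange} and \eqref{derivs}, $t_n(K_{n+1})\geq(n-1+1/\sin\pi p)^{-1}$. Part (a) now follows from \eqref{lower}.

For part (b), fix $0<c'<c$ and an integer $M$. Let $\mathcal{U}$ be the set of continua $K$ such that $J(K,Z)>(c')^N$ for some $N\geq M$ and some $N$-point set $Z\subset K$. This set is open, because $\Delta_N$ is continuous and capacity is upper semicontinuous. We show that it is dense.

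Every continuum is a Hausdorff limit of closed Jordan domains. By Hilbert's lemniscate theorem (a closed Jordan domain can be enclosed, as tightly as we please, by a lemniscate consisting of a single curve), it is also a limit of sets $E=\{|Q|\leq1\}$, where $Q$ is a polynomial with all of its critical values in the open unit disk. It suffices to approximate such a set $E$.

Choose $K$, $Z$ and $v\in K$ with $J(K,Z)>(c')^N$ and $|\omega(v)|\geq(\cp K)^N$. After replacing $K$ by a small closed neighborhood of itself, we may assume that $v$ is an interior point of $K$ and that
\[
J(K,Z)\,\frac{|\omega(v)|}{(\cp K)^N}>(c')^N .
\]
Let $F_m:=Q^m+v$. The critical values of $F_m$ tend to $v$ uniformly, so they lie in $K\setminus Z$ for large $m$. There are constants $r_1,r_2>0$ such that
\[
\{|Q|\leq r_1^{1/m}\}\subset F_m^{-1}(K)\subset\{|Q|\leq r_2^{1/m}\},
\]
whence $F_m^{-1}(K)\to E$. By \eqref{pull}, $F_m^{-1}(K)\in\mathcal{U}$ for all large $m$. Thus $\mathcal{U}$ is dense. Intersecting over all $M$ and over a sequence $c'\to c$, and using Corollary \ref{cor1}, we get the first assertion of (b).

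The second one is proven in the same way. If $F$ and $P$ are monic polynomials of degrees $d$ and $dn$, then $d^{-1}\sum_{F(\zeta)=z}P(\zeta)$ is a monic polynomial of degree $n$ in $z$. Together with \eqref{capfacts}, this gives the well-known inequality $W_{dn}(F^{-1}(K))\geq W_n(K)$, which by similarity invariance holds also when $F$ is not monic. By part (a), there are a number $w>4.189$, a degree $n$ and a continuum $K$ with $W_n(K)>w$. After enlarging $K$ slightly, we may assume that it has an interior point $v$. The sets $F_m^{-1}(K)$ constructed above then show that, for every $M$, the continua having $W_k>w$ for some $k\geq M$ form a dense set. This set is open, since $t_k$ is continuous in the Hausdorff metric, and intersecting over all $M$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp} Alpan, G.: Extremal polynomials on a Jordan arc. J. Approx. Theory \textbf{276}, 105708 (2022)

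\bibitem{Bak} Bakhtin, A. K.: On the $n$th diameters of continua. Ukrain. Mat. Zh. \textbf{46}, no.~11 (1994)

\bibitem{BERW} Buchecker, B., Eichinger, B., Rubin, O. and Wennman, A.: Chebyshev polynomials on a Jordan arc. Preprint, arXiv:2608.13445 (2026)

\bibitem{CER} Christiansen, J. S., Eichinger, B. and Rubin, O.: Extremal polynomials and sets of minimal capacity. Constr. Approx. \textbf{60} (2024); arXiv:2312.12992

\bibitem{Dub} Dubinin, V. N.: \emph{Condenser capacities and symmetrization in geometric function theory.} Birkh\"auser, Basel, 2014

\bibitem{Fek} Fekete, M.: \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten. Math. Z. \textbf{17}, 228--249 (1923)

\bibitem{Gol} Goluzin, G. M.: \emph{Geometric theory of functions of a complex variable.} Transl. Math. Monogr. Vol. \textbf{26}, Amer. Math. Soc., Providence, RI, 1969

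\bibitem{HKK} Haiden, F., Katzarkov, L. and Kontsevich, M.: Flat surfaces and stability structures. Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126}, 247--318 (2017); arXiv:1409.8611

\bibitem{Kuz} Kuz'mina, G. V.: Maximum problem for the fourth diameter in a family of continua of fixed capacity. J. Soviet Math. \textbf{18}, 404--435 (1982)

\bibitem{MS} Masur, H. and Smillie, J.: Hausdorff dimension of sets of nonergodic measured foliations. Ann. of Math. \textbf{134}, 455--543 (1991)

\bibitem{Pom} Pommerenke, Ch.: \"Uber die Faberschen Polynome schlichter Funktionen. Math. Z. \textbf{85}, 197--208 (1964)

\bibitem{Ran} Ransford, T.: \emph{Potential theory in the complex plane.} Cambridge University Press, Cambridge, 1995

\bibitem{RS} Reich, E. and Schiffer, M.: Estimates for the transfinite diameter of a continuum. Math. Z. \textbf{85}, 91--106 (1964)

\bibitem{Rub} Rubin, O.: Chebyshev polynomials in the complex plane and on the real line. Preprint, arXiv:2411.14175

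\bibitem{SZ} Solynin, A. Yu. and Zalgaller, V. A.: An isoperimetric inequality for logarithmic capacity of polygons. Ann. of Math. \textbf{159}, 277--303 (2004)

\bibitem{Sze} Szeg\H{o}, G.: Bemerkungen zu einer Arbeit von Herrn M. Fekete. Math. Z. \textbf{21}, 203--208 (1924)

\end{thebibliography}
\end{document}
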